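\documentclass[a4paper,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Unif}{Unif}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{\|#1\|_{\infty}}

\begin{document}

\title[Schauder estimates versus gradient estimates]{Schauder estimates versus gradient estimates for L\'evy generators: the sharp converse}
\author{Claude}
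\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of K\"uhn, the bound $\int|\nabla p_t|\,dx\le Mt^{-1/\alpha}$ for the density of a L\'evy process implies Schauder estimates of order $\alpha$ for its generator. We replace this hypothesis by a necessary and sufficient one, and we determine how much of the gradient bound can be recovered from the Schauder estimates. For symmetric processes it is recovered up to the factor $(\log\log\frac1t)^{1/\alpha-1/2}$, and this factor is optimal for every $\alpha$ and in every dimension. For general processes, Schauder estimates of order $\alpha$ force a smooth density precisely when $\alpha>4/3$, and the optimal gradient bound is then $t^{-(\alpha-1)/(3\alpha-4)}$. We also find the optimal exponent under any power upper bound for the characteristic exponent.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Consider a L\'evy process $(X_t)_{t\ge0}$ in $\R^d$ with characteristic exponent $\psi$ and L\'evy triplet $(b,Q,\nu)$. Its generator $(A,\mc D(A))$ on $C_\infty(\R^d)$ acts on smooth functions by
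\begin{equation}\label{gen}
Af(x)=b\cdot\nabla f(x)+\tfrac12\tr(Q\nabla^2f(x))+\int\big(f(x+y)-f(x)-\nabla f(x)\cdot y\I_{\{|y|<1\}}\big)\,\nu(dy).
\end{equation}
Fix $\alpha\in(0,2]$. We say that \emph{$(S_\alpha)$ holds} if for all $\delta\ge0$ and $\varrho\in\R$ there is a constant $L$ such that
\begin{equation}\label{schauder}
\|f\|_{\mc C_b^{\alpha+\delta}}\le L\big(\|Af+\varrho f\|_{\mc C_b^\delta}+\nn f\big),\qquad f\in\mc D(A).
\end{equation}
Here $\mc C_b^s$ is the H\"older--Zygmund space, and \eqref{schauder} includes the assertion that $f\in\mc C_b^{\alpha+\delta}$ whenever the right-hand side is finite. We say that \emph{$(G_\alpha)$ holds} if $\psi$ satisfies the Hartman--Wintner condition $\re\psi(\xi)/\log|\xi|\to\infty$, so that $X_t$ has a smooth density $p_t$, and if
\[
\int_{\R^d}|\nabla p_t(x)|\,dx\le Mt^{-1/\alpha},\qquad t\in(0,1].
\]
K\"uhn \cite[Theorem 1.1]{kuehn} proved that $(G_\alpha)$ implies $(S_\alpha)$. This paper answers two questions which her theorem raises. Which processes satisfy $(S_\alpha)$? And how far is $(G_\alpha)$ from being necessary?

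Schauder estimates for stable and stable-like operators were obtained by Bass \cite{bass} and Ros-Oton \& Serra \cite{ros}, and Fern\'andez-Real \& Ros-Oton \cite{fr} treat symmetric operators with symbol comparable to $|\xi|^\alpha$. Gradient bounds of the type $(G_\alpha)$ are the starting point for interior estimates \cite{interior}, for Schauder theorems for Mehler semigroups \cite{lr} and for smoothing in Besov spaces \cite{ks}; sufficient conditions for them can be found in \cite{ssw}. Another approach, see \cite{czz} and most recently Li \& Zhao \cite{lz}, bounds the generator from below on dyadic frequency blocks, assuming that $\nu$ is controlled by stable L\'evy measures. All these works give sufficient conditions, and we know of no result in the direction from $(S_\alpha)$ to $(G_\alpha)$.

A converse has to pass from the resolvent back to the semigroup. The process $X_t=t$ shows that this is not always possible. For symmetric processes, on the other hand, there are good reasons to expect an equivalence. Their resolvent is absolutely continuous if and only if their semigroup is \cite[Theorem 4.2.4]{fot}, and for reversible Markov chains mixing at random times is comparable to mixing at fixed times \cite{aldous,ps}. We will see that the expected equivalence fails, but only by an iterated logarithm.

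We first give the exact condition for $(S_\alpha)$. Let $\mu_\lambda$ be the law of $X_T$, where $T$ is an independent exponential time of rate $\lambda$. For a measure $\mu$ and $h\in\R^d$ put
\[
\omega(\mu,h):=\|\mu*\delta_h-\mu\|,
\]
where $\|\cdot\|$ is the total variation norm. For a probability measure we have $\omega(\mu,h)\le2$.

\begin{thm}\label{char}
For any L\'evy process and any $\alpha\in(0,2]$ the following are equivalent.
\begin{enumerate}
\item $(S_\alpha)$ holds.
\item The estimate \eqref{schauder} holds for one pair $\delta\ge0$, $\varrho\in\R$.
\item There is $\kappa>0$ such that $\limsup_{\lambda\to\infty}\omega(\mu_\lambda,\kappa\lambda^{-1/\alpha}e_j)<2$ for $j=1,\dots,d$.
\item There is $C$ such that $\omega(\mu_\lambda,h)\le C(\lambda|h|^\alpha)^{1/(1+\alpha)}$ for all $\lambda\ge1$, $h\in\R^d$.
\end{enumerate}
\end{thm}

Our main results measure the gap between this condition and $(G_\alpha)$. They take into account an upper bound
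\begin{equation}\label{upper}
|\psi(\xi)|\le C(1+|\xi|^\gamma),\qquad\xi\in\R^d,
\end{equation}
with $\gamma\in[\alpha,2]$. Every L\'evy process satisfies \eqref{upper} with $\gamma=2$. Define
\[
\beta=\beta(\alpha,\gamma):=\begin{cases}
2-(2-\alpha)\frac{\gamma-1}{\alpha-1},&1<\alpha\le\gamma,\\[2pt]
0,&\alpha\le1\le\gamma,\\[2pt]
2-(2-\gamma)\frac{1-\alpha}{1-\gamma},&\alpha\le\gamma<1.
\end{cases}
\]

\begin{thm}\label{conv}
Let $(X_t)_{t\ge0}$ be a L\'evy process satisfying $(S_\alpha)$ for some $\alpha\in(0,2]$.
\begin{enumerate}
\item If \eqref{upper} holds and $\beta(\alpha,\gamma)>0$, then $(G_\beta)$ holds. In particular, if $\alpha>4/3$, then $(G_\beta)$ holds with $\beta=(3\alpha-4)/(\alpha-1)$ without any further assumption.
\item If the process is symmetric, then the Hartman--Wintner condition holds and, for small $t$,
\[
\int_{\R^d}|\nabla p_t(x)|\,dx\le Mt^{-1/\alpha}\Big(\log\log\frac1t\Big)^{\frac1\alpha-\frac12}.
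\]
\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
Both parts of Theorem~\ref{conv} are optimal in every dimension $d\ge1$.
\begin{enumerate}
\item Let $0<\alpha\le\gamma\le2$. If $\beta\le0$, there is a L\'evy process satisfying $(S_\alpha)$ and \eqref{upper} such that no $X_t$ has a density in $W^{1,1}(\R^d)$. If $\beta>0$ and $\vartheta$ is a positive function with $\vartheta(0+)=0$, there is a L\'evy process satisfying $(S_\alpha)$ and \eqref{upper} such that $\int|\nabla p_t|\,dx$ is not $O(\vartheta(t)t^{-1/\beta})$ as $t\to0$.
\item For every $\alpha\in(0,2)$ there is a symmetric L\'evy process satisfying $(S_\alpha)$ such that
\[
\limsup_{t\to0}\ t^{1/\alpha}\Big(\log\log\frac1t\Big)^{\frac12-\frac1\alpha}\int_{\R^d}|\nabla p_t(x)|\,dx>0.
\]
\end{enumerate}
\end{thm}

\begin{rem}
(i) Condition $(G_\alpha)$ implies Theorem~\ref{char}(iii), see \eqref{summand} below, so Theorem~\ref{char} contains the implication proved in \cite{kuehn}. By Theorem~\ref{sharp}(ii) it covers strictly more processes for every $\alpha<2$, even among the symmetric ones.

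(ii) As $\beta(\alpha,\alpha)=\alpha$ for $\alpha\ne1$, the conditions $(S_\alpha)$ and $(G_\alpha)$ are equivalent if $\alpha\neq1$ and $\psi(\xi)=O(|\xi|^\alpha)$ at infinity. In particular, $(S_2)$ and $(G_2)$ are always equivalent.

(iii) In general, $(G_\alpha)$ holds if and only if the Schauder estimate survives, with the same constant, the addition of an arbitrary independent L\'evy process; see Proposition~\ref{robust}.

(iv) We do not determine the optimal rate for the intermediate class of processes which satisfy a sector condition.
\end{rem}

The iterated logarithm has the following origin. Build $X_t$ from $n$ increments over exponential times. By Theorem~\ref{char}, each of them smooths a little, but we must condition on the sum of the times. For a symmetric process it suffices to know this sum with relative precision $\log^{-2}(1/t)$. This is about $\log\log(1/t)$ bits of information, which cannot spoil many more than $\log\log(1/t)$ increments. In the example for Theorem~\ref{sharp}(ii), the position of the process encodes a clock which carries this many bits about its jumps.

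Theorem~\ref{char} is proved in Section~\ref{pchar} and Theorem~\ref{conv} in Section~\ref{pconv}. The examples for the two parts of Theorem~\ref{sharp} are constructed in Sections~\ref{ex} and~\ref{clock}.

\section{Basic definitions and notation}\label{def}

We write $e_1,\dots,e_d$ for the standard basis, $\Delta_hf:=f(\cdot+h)-f$, and $\hat\mu(\xi):=\int e^{i\xi\cdot x}\mu(dx)$. The uniform distribution on a set $D$ is $\Unif(D)$. Positive constants $c,C$ may change from line to line.

\emph{Function spaces:} $C_\infty(\R^d)$ is the space of real continuous functions vanishing at infinity. Let $(\varphi_j)_{j\ge0}$ be a Littlewood--Paley family: $\hat\varphi_0$ is smooth and radial, $\I_{B(0,1)}\le\hat\varphi_0\le\I_{B(0,2)}$, and $\hat\varphi_j(\xi)=\hat\varphi_0(2^{-j}\xi)-\hat\varphi_0(2^{1-j}\xi)$ for $j\geq 1$. As in \cite{kuehn}, $\mc C_b^0=C_b(\R^d)$. For $s>0$ we use the equivalent norm
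\[
\|f\|_{\mc C_b^s}=\nn f+\sup_{j\ge0}2^{js}\nn{\varphi_j*f},
\]
cf.\ \cite[Section 2.5.7]{triebel}. For $N\ge1$ let $E_N$ be the closed subspace of all $f\in C_\infty(\R^d)$ whose Fourier transform is supported in $\{N/2\le|\xi|\le2N\}$. Fix a radial Schwartz function $\chi$ such that $0\le\hat\chi\le\I_{\{1/4\le|\xi|\le4\}}$ and $\hat\chi=1$ near $\{1/2\le|\xi|\le2\}$, and set $\chi_N:=N^d\chi(N\cdot)$. Any $f\in E_N$ satisfies $f=\chi_N*f$, which gives Bernstein's inequality $\nn{\nabla^kf}\le C_kN^k\nn f$. Conversely, there is $C_0=C_0(d)\ge1$ such that
\begin{equation}\label{jackson}
rN\nn f\le C_0\max_{j}\nn{\Delta_{re_j}f},\qquad f\in E_N,\ 0<r\le1/N.
\end{equation}
To see this, scale to $N=1$. The multipliers $m_j(\xi)=\hat\chi(\xi)\,\xi_j|\xi|^{-2}\,r\xi_j/(e^{ir\xi_j}-1)$ are bounded in $C_c^\infty$ for $r\in(0,1]$, and $\sum_jm_j(\xi)(e^{ir\xi_j}-1)=r\hat\chi(\xi)$.

\emph{L\'evy processes:} We refer to \cite{bertoin,sato}. The law $\pi_t$ of $X_t$ satisfies $\hat\pi_t=e^{-t\psi}$, and the process is symmetric if $\psi$ is real. The semigroup is $P_tf(x)=\E f(x+X_t)$, and the resolvent $R_\lambda$ is given by $\lambda R_\lambda f(x)=\int f(x+y)\,\mu_\lambda(dy)$. The space $E_N$ lies in $\mc D(A)$, and $A$, $P_t$, $R_\lambda$ are bounded operators on it. We denote by $(\Pi_t)_{t\ge0}$ a Poisson process of rate one.

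\emph{Total variation:} Let $\mu,\sigma$ be probability measures. Then $\omega(\mu,h)=2-2\|\mu\wedge(\mu*\delta_{\pm h})\|$ and $\omega(\mu*\sigma,h)\le\omega(\mu,h)$. Moreover,
\begin{equation}\label{minor}
\mu\ge\eps\sigma\quad\Longrightarrow\quad2-\omega(\mu,h)\ge\eps\,(2-\omega(\sigma,h)).
\end{equation}
The lack of memory of $T$ gives $\mu_\lambda\ge e^{-1}\pi_{1/\lambda}*\mu_\lambda$. Hence, if $X=X'+X''$ with independent L\'evy processes and $\pi_t'$ is the law of $X_t'$, then
\begin{equation}\label{summand}
2-\omega(\mu_\lambda,h)\ge e^{-1}\big(2-\omega(\pi'_{1/\lambda},h)\big).
\end{equation}
If $X'$ satisfies $(G_\alpha)$, the right-hand side is at least $e^{-1}$ for $\lambda\ge1$ and $|h|\le\lambda^{-1/\alpha}/M$.

\section{Proof of Theorem~\ref{char}}\label{pchar}

We show that all four conditions are equivalent to the existence of $c,N_0>0$ with
\begin{equation}\label{rb}
\nn{Af}\ge cN^\alpha\nn f,\qquad f\in E_N,\ N\ge N_0.
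\end{equation}
The passage between \eqref{rb} and \eqref{schauder} is standard Littlewood--Paley theory, compare \cite{czz,lz}. The link with $\mu_\lambda$ is the next lemma, which uses the idea of the Mineka coupling; see \cite{sw} for its use with L\'evy processes.

\begin{lem}\label{mineka}
Let $\lambda,\eps>0$ and $0<r\le1/N$. If $\omega(\mu_\lambda,re_j)\le2-2\eps$ for $j=1,\dots,d$, then
\[
\nn{Af}\ge c\,\eps\lambda(rN)^2\nn f,\qquad f\in E_N,
\]
where $c>0$ depends only on $d$.
\end{lem}

\begin{proof}
Let $h=re_j$ and $\theta:=\frac12(\delta_0+\delta_h)$. Since $\mu_\lambda\ge\theta*(\mu_\lambda\wedge(\mu_\lambda*\delta_{-h}))$, we can write $\mu_\lambda=\eps\,\theta*\sigma+(1-\eps)\sigma'$ with probability measures $\sigma,\sigma'$. We have $\omega(\theta^{*k},h)=2^{1-k}\binom k{\lfloor k/2\rfloor}\le2(k+1)^{-1/2}$. By Jensen's inequality,
\[
\omega(\mu_\lambda^{*n},h)\le\sum_{k=0}^n\binom nk\eps^k(1-\eps)^{n-k}\frac2{\sqrt{k+1}}\le\frac2{\sqrt{\eps n}}.
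\]
For $n=\lceil16C_0^2/(\eps r^2N^2)\rceil$, inequality \eqref{jackson} now yields $\nn{(\lambda R_\lambda)^nf}\le\frac12\nn f$. As $\lambda R_\lambda f-f=R_\lambda Af$, we get
\[
\tfrac12\nn f\le\nn{(\lambda R_\lambda)^nf-f}\le n\lambda^{-1}\nn{Af}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(iii) are trivial. Lemma~\ref{mineka} with $r=1/N$ and $\lambda=(\kappa N)^\alpha$ shows that (iii) implies \eqref{rb}.

(ii)$\Rightarrow$\eqref{rb}. On $E_N$ we have $\|f\|_{\mc C_b^s}\asymp N^s\nn f$ for each $s\ge0$. So \eqref{schauder} gives $N^\alpha\nn f\le C(\nn{Af}+\nn f)$, and the last term is absorbed for large $N$.

\eqref{rb}$\Rightarrow$(i). Let $f\in\mc D(A)$ and $g=Af+\varrho f\in\mc C_b^\delta$. For $j\ge1$ we have $\varphi_j*f\in E_{2^j}$ and $(A+\varrho)(\varphi_j*f)=\varphi_j*g$. If $2^j\ge N_0$ and $c2^{j\alpha}\ge2|\varrho|$, then
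\[
\tfrac c2\,2^{j\alpha}\nn{\varphi_j*f}\le\nn{\varphi_j*g}\le C2^{-j\delta}\|g\|_{\mc C_b^\delta}.
\]
The finitely many remaining blocks are bounded by $C\nn f$.

\eqref{rb}$\Rightarrow$(iv). Let $f\in C_c^\infty(\R^d)$ with $\nn f\le1$. Since $AR_\lambda=\lambda R_\lambda-\mathrm{id}$ has norm at most $2$, \eqref{rb} gives $\nn{R_\lambda(\varphi_j*f)}\le C2^{-j\alpha}$ for large $j$. By increasing $C$, this holds for all $j\ge0$ and $\lambda\ge1$. Using Bernstein's inequality for the blocks $j\le J$, we find
\[
\nn{\Delta_h\lambda R_\lambda f}\le C\big(|h|2^J+\lambda2^{-J\alpha}\big),\qquad J\ge0.
\]
The same bound follows for $\omega(\mu_\lambda,h)$. We may assume $0<\lambda|h|^\alpha\le1$, and the choice $2^J\asymp(\lambda/|h|)^{1/(1+\alpha)}$ proves (iv).
\end{proof}

\section{Proof of Theorem~\ref{conv}}\label{pconv}

The first lemma reduces the theorem to finding a time at which the semigroup halves the norm on $E_N$.

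\begin{lem}\label{halve}
Let $\tau(N)=KN^{-\beta}(\log\log N)^\theta$ with $K,\beta>0$ and $\theta\ge0$. Assume that $\nn{P_{\tau(N)}f}\le\frac12\nn f$ for all $f\in E_N$ and all large $N$. Then the Hartman--Wintner condition holds and, for small $t$,
\[
\int|\nabla p_t(x)|\,dx\le CN_t,\qquad N_t:=t^{-1/\beta}\big(\log\log\tfrac1t\big)^{\theta/\beta}.
\]
\end{lem}

\begin{proof}
By the semigroup property, $P_t$ has norm at most $2^{1-t/\tau(N)}$ on $E_N$. Applying this to $\varphi_j*f$ with $f\in C_\infty(\R^d)$, we get
\[
\|\varphi_j*\pi_t\|_{L^1}\le C2^{-t/\tau(2^j)}\qquad\text{for all $t>0$ and large $j$}.
\]
Taking Fourier transforms and letting $t\to\infty$ shows that $\re\psi(\xi)\ge(\log2)/\tau(2^j)$ whenever $\hat\varphi_j(\xi)\ne0$. This gives the Hartman--Wintner condition. The function $N^{\beta/2}\tau(N)$ is eventually decreasing and $\tau(N_t)\le Ct$. Hence $t/\tau(N)\ge c(N/N_t)^{\beta/2}$ for $N\ge N_t$ and small $t$. By Bernstein's inequality in $L^1$,
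\[
\|\nabla p_t\|_{L^1}\le C\sum_{j\ge0}2^j\|\varphi_j*\pi_t\|_{L^1}\le CN_t+C\sum_{2^j>N_t}2^j\,2^{-c(2^j/N_t)^{\beta/2}}\le CN_t.\qedhere
\]
\end{proof}

Since $\|\nabla p_t\|_{L^1}$ is non-increasing in $t$, the conclusion for $\theta=0$ is $(G_\beta)$.

\begin{proof}[Proof of Theorem~\ref{conv}(i)]
Averaging $\re\psi$ over $B(0,N)$ and using \eqref{upper}, we obtain
\begin{equation}\label{trunc}
N^2\tr Q+\int\min\{1,N^2|y|^2\}\,\nu(dy)\le CN^\gamma,\qquad N\ge1.
\end{equation}
In particular, $\nu(|y|>s)\le Cs^{-\gamma}$ for $s\le1$. Let $N$ be large and $f\in E_N$ with $\nn f\le1$.

\emph{Case $1<\alpha\le\gamma$.} Here $\int_{1/N<|y|<1}|y|\,\nu(dy)\le CN^{\gamma-1}$. Splitting the integral in \eqref{gen} at $|y|=1/N$, we see from \eqref{trunc} and Bernstein's inequality that $\nn{Au}\le CN^\gamma\nn u$ for $u\in E_N$.

Let $\eps>0$. By Theorem~\ref{char}(iv) there is $\eta>0$ such that $\omega(\mu_\lambda,h)\le\eps$ whenever $|h|=r$ and $\lambda=\eta r^{-\alpha}\ge1$. Fix such $h$ and $\lambda$, and let $u\in E_N$ with $\nn u\le1$. Write $\Gamma(u):=A(u^2)-2uAu\ge0$. The martingale $u(x+X_s)-u(x)-\int_0^sAu(x+X_v)\,dv$ has second moment $\int_0^sP_v\Gamma(u)(x)\,dv$. Evaluating it at the independent time $T$ gives
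\[
\E|u(x+X_T)-u(x)|\le\big(R_\lambda\Gamma(u)(x)\big)^{1/2}+\lambda^{-1}\nn{Au}.
\]
The measure $\sigma=\mu_\lambda\wedge(\mu_\lambda*\delta_{-h})$ satisfies $\sigma\le\mu_\lambda$, $\sigma*\delta_h\le\mu_\lambda$ and $\|\mu_\lambda-\sigma\|\le\eps$. Integrating the inequality $|\Delta_hu(x+y)|\le|u(x+y+h)-u(x)|+|u(x+y)-u(x)|$ against $\sigma$, we get
\[
|\lambda R_\lambda\Delta_hu(x)|\le2\,\E|u(x+X_T)-u(x)|+\eps\nn{\Delta_hu}.
\]
Since $\Delta_hu=\lambda R_\lambda\Delta_hu-R_\lambda\Delta_hAu$, this leads to the pointwise bound
\begin{equation}\label{pointwise}
|\Delta_hu|\le2\big(R_\lambda\Gamma(u)\big)^{1/2}+C\big(N^\gamma/\lambda+\eps rN\big).
\end{equation}

We now interpolate along the semigroup, as in the proof of reverse Poincar\'e inequalities \cite[Section 4.7]{bgl}. We have
\[
|\Delta_hP_tf|\le\frac1t\int_0^tP_s|\Delta_hP_{t-s}f|\,ds,\qquad\int_0^tP_s\Gamma(P_{t-s}f)\,ds=P_t(f^2)-(P_tf)^2\le1.
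\]
Insert \eqref{pointwise} with $u=P_{t-s}f$ and apply Jensen's inequality. The first term in \eqref{pointwise} contributes at most $2(\lambda t)^{-1/2}$. By \eqref{jackson}, for $r\le1/N$,
\[
\nn{P_tf}\le C\Big(\frac1{rN\sqrt{\lambda t}}+\frac{N^{\gamma-1}}{r\lambda}+\eps\Big)
\]
with $C$ independent of $\eps$. Take $r=aN^{-(\gamma-1)/(\alpha-1)}$ with $a\le1$, and $t=KN^{-\beta}$. The bracket equals $(\eta a^{2-\alpha}K)^{-1/2}+a^{\alpha-1}/\eta+\eps$. Choosing first $\eps$, then $a$ and then $K$, we achieve $\nn{P_tf}\le\frac12$, and Lemma~\ref{halve} applies.

\emph{Case $\alpha\le\gamma<1$.} Now \eqref{trunc} gives $Q=0$ and $\int_{|y|\le s}|y|\,\nu(dy)\le Cs^{1-\gamma}$ for $s\le1$. Hence $\int(1-e^{i\xi\cdot y})\,\nu(dy)=O(|\xi|^\gamma)$ at infinity, and \eqref{upper} excludes an additional drift. Thus $Au=\int\Delta_yu\,\nu(dy)$ for $u\in E_N$.

Let $s=aN^{-(1-\alpha)/(1-\gamma)}$ and $A'u:=\int_{|y|>s}\Delta_yu\,\nu(dy)$. On $E_N$ the operator $A-A'$ has norm at most $CNs^{1-\gamma}=Ca^{1-\gamma}N^\alpha$. So for a small fixed $a$, inequality \eqref{rb} holds for $A'$ with constant $c/2$. The operator $A'$ generates a compound Poisson process of rate $\Lambda\le Cs^{-\gamma}$. Differentiating the Poisson weights shows that $A'e^{tA'}$ has norm at most $t^{-1}\E|\Pi_{\Lambda t}-\Lambda t|\le(\Lambda/t)^{1/2}$. As $P_t$ is the product of $e^{tA'}$ and a contraction,
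\[
\nn{P_tf}\le CN^{-\alpha}\nn{A'P_tf}\le C\big(N^{-2\alpha}s^{-\gamma}/t\big)^{1/2}\le C\big(N^{-\beta}/t\big)^{1/2}.
\]
Here we used $\beta=2\alpha-\gamma(1-\alpha)/(1-\gamma)$. Again Lemma~\ref{halve} applies.
\end{proof}

For symmetric processes we need to know that $P_tf$ varies slowly in time.

\begin{lem}\label{time}
If $(X_t)_{t\ge0}$ is symmetric, then $\nn{AP_tf}\le Ct^{-1}(\log N)\nn f$ for all $f\in E_N$, $N\ge2$ and $t\in(0,1]$.
\end{lem}

\begin{proof}
Let $\nn f\le1$ and $x\in\R^d$. As $A$ is bounded on $E_N$, the function $F(z):=e^{zA}f(x)$ is entire, and $|F|\le1$ on $[0,\infty)$. Write $A=A'+A''$, where $A''$ is the bounded operator given by the jumps $|y|\ge1$. The exponent $\psi_0$ of $A'$ is non-negative and smooth, and each of its derivatives of positive order is $O(1+|\xi|)$.

Let $|z-t|\le t$. Then $\re z\ge0$ and $|z|\le2$, so the multiplier $\hat\chi(\xi/N)e^{-z\psi_0(\xi)}$ has norm $O(N^{2d})$ in the Sobolev space $H^d(\R^d)$. Its kernel therefore has $L^1$-norm $O(N^{2d})$. Since $e^{zA}=e^{zA'}e^{zA''}$, we get $|F(z)|\le CN^{2d}$.

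By Cauchy's estimates, the Taylor polynomial $q$ of $F$ at $t$ of some degree $k\le C\log N$ satisfies $|F-q|\le1$ on $[t/2,3t/2]$. Hence $|q|\le2$ on this interval. Bernstein's inequality for polynomials yields $|AP_tf(x)|=|q'(t)|\le4k/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}(ii)]
Let $K\ge1$ be a constant to be chosen later; $c$ and $C$ will not depend on it. For $N$ large, depending on $K$, set
\[
n=\lceil48\log\log N\rceil,\quad J=\lceil\log^2N\rceil,\quad r=\frac K{N\sqrt n},\quad\lambda=\eta r^{-\alpha},\quad t=\frac{16n}\lambda.
\]
Here $\eta>0$ is fixed, by Theorem~\ref{char}(iv), so that $\omega(\mu_\lambda,h)\le2^{-d-2}$ for $|h|\le\sqrt d\,r$. For fixed $K$ we have $t\asymp N^{-\alpha}(\log\log N)^{1-\alpha/2}$. By Lemma~\ref{halve}, it suffices to show that $\nn{P_{2t}f}\le\frac12$ for $f\in E_N$ with $\nn f\le1$.

\emph{Step 1: Rounding the time.} Let $(Y_i,T_i)$, $i=1,\dots,n$, be independent copies of $(X_T,T)$. Let $\epsilon=(\epsilon_i)_{i\le n}$ be independent fair signs, independent of everything else. Put
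\[
S=\sum_iT_i,\qquad\Theta=\min\{J,\lfloor JS/t\rfloor\},\qquad f_k=P_{2t-kt/J}f\quad(0\le k\le J).
\]
By symmetry, the conditional law of $Z=\sum_i\epsilon_iY_i$ given $T_1,\dots,T_n$ is $\pi_S$. So $\E f_\Theta(x+Z)=\E P_Sf_\Theta(x)$. On $\{S\le t\}$, Lemma~\ref{time} gives
\[
\nn{P_{2t}f-P_Sf_\Theta}\le\nn{P_{2t-S}f-f_\Theta}\le\frac tJ\nn{AP_tf}\le\frac C{\log N},
\]
and $\Pp(S>t)\le1/16$ by Markov's inequality.

Write $Y_i=V_i+U_i$ with $V_i\in r\mathbb Z^d$ and $U_i\in[0,r)^d$, and let $V=(V_i)_{i\le n}$. Denote by $\sigma$ the conditional law of $W=\sum_i\epsilon_iU_i$ given $(V,\epsilon,\Theta)$. Conditioning on these variables and using $f_k=\chi_N*f_k$, we get $|\E f_\Theta(x+Z)|\le\E\|\chi_N*\sigma\|_{L^1}$. Consequently,
\begin{equation}\label{step1}
\nn{P_{2t}f}\le\E\|\chi_N*\sigma\|_{L^1}+\frac18+\frac C{\log N}.
\end{equation}

\emph{Step 2: Each $U_i$ is spread out.} Independently for each $i$, let $(U_i',T_i')$ be a conditionally independent copy of $(U_i,T_i)$ given $V_i$. We claim that for every unit vector $e$
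\begin{equation}\label{spread}
\Pp\Big(|e\cdot(U_i-U_i')|<\frac r{8\sqrt d}\Big)\le\frac12.
\end{equation}
The measure $\mu_\lambda$ has a density because $\omega(\mu_\lambda,h)\to0$ as $h\to0$. Let $\bar\mu$ be obtained by averaging this density over each cube $D=v+[0,r)^d$, $v\in r\mathbb Z^d$. Then
\[
\|\mu_\lambda-\bar\mu\|\le r^{-d}\int_{[-r,r]^d}\omega(\mu_\lambda,h)\,dh\le\frac14.
\]
The probability in \eqref{spread} is at most $\sum_D\sup_\Xi\mu_\lambda(D\cap\Xi)$, where $\Xi$ runs over the slabs of width $r/(4\sqrt d)$ orthogonal to $e$. Some coordinate of $e$ has modulus at least $d^{-1/2}$, so such a slab covers at most a quarter of $D$. The sum is therefore at most $\frac14+\|\mu_\lambda-\bar\mu\|$, which proves \eqref{spread}.

\emph{Step 3: The Fourier transform of $\sigma$.} Fix $\xi$ with $N/4\le|\xi|\le4N$ and put $d_i=\xi\cdot(U_i-U_i')$. Define $\Theta'$ from the $T_i'$ in the same way as $\Theta$, and let $q_k=\Pp(\Theta=k\mid V)$. Summing over those $k$ with $q_k>0$ and averaging over the signs, we find
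\begin{align*}
\E|\hat\sigma(\xi)|^2&=\E\sum_kq_k^{-1}\big|\E\big(e^{i\xi\cdot W}\I_{\{\Theta=k\}}\mid V,\epsilon\big)\big|^2\\
&=\E\sum_kq_k^{-1}\,\E\Big(\I_{\{\Theta=\Theta'=k\}}\prod_{i=1}^n\cos d_i\Bigm|V\Big).
\end{align*}
Let $H$ be the event that fewer than $n/4$ indices satisfy $|d_i|\ge r|\xi|/(8\sqrt d)$. The $d_i$ are independent, so \eqref{spread} and Hoeffding's inequality give $\Pp(H)\le e^{-n/8}$. For large $N$ we have $|d_i|\le4K\sqrt{d/n}\le1$, and hence $0\le\cos d_i\le e^{-d_i^2/2}$. Outside $H$ the product is thus at most $e^{-cnr^2N^2}=e^{-cK^2}$. Furthermore $\Pp(\Theta=\Theta'=k\mid V)=q_k^2$, and so
\[
\Pp(H\cap\{\Theta=\Theta'=k\}\mid V)\le\min\{q_k^2,\Pp(H\mid V)\}\le q_k\,\Pp(H\mid V)^{1/2}.
\]
Altogether,
\begin{equation}\label{fourier}
\E|\hat\sigma(\xi)|^2\le e^{-cK^2}+(J+1)e^{-n/16}\le e^{-cK^2}+\frac C{\log N}.
\end{equation}

\emph{Step 4: Conclusion.} Because of the signs, $\E|W|^2\le dnr^2=dK^2/N^2$. This gives $\E\int|x|\,|\chi_N*\sigma|(x)\,dx\le CK/N$, so the region $|x|>K^2/N$ contributes at most $C/K$ to $\E\|\chi_N*\sigma\|_{L^1}$. On the ball $|x|\le K^2/N$ we use the Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{fourier}. The result is
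\[
\E\|\chi_N*\sigma\|_{L^1}\le\frac CK+CK^d\Big(e^{-cK^2}+\frac C{\log N}\Big)^{1/2}.
\]
If first $K$ and then $N$ are large, the right-hand side of \eqref{step1} is at most $\frac12$.
\end{proof}

We finish this section by identifying the version of the Schauder estimate which is exactly equivalent to $(G_\alpha)$. The idea of perturbing by Poisson processes while keeping the constants is due to Krylov \& Priola \cite{kp}, who use it for parabolic equations.

\begin{prop}\label{robust}
A L\'evy process $X$ satisfies $(G_\alpha)$ if and only if \eqref{schauder} holds with $\delta=\varrho=0$ and one constant $L$ for the generators of all processes $X+Y$, where $Y$ is an independent L\'evy process.
\end{prop}

\begin{proof}
In each implication of Section~\ref{pchar} the constants depend on the process only through the constants in the hypothesis. So the necessity follows from \eqref{summand}.

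Conversely, Theorem~\ref{char}(iv) holds with one constant for all the processes $X_t+\ell\,\Pi_{kt}e_1$, where $k,\ell>0$. Let $F\in C_c(\R^d\times\R)$ with $|F|\le1$. Test (iv) with the function $\sum_{m\ge0}F(x-\ell me_1,m/k)$, which is bounded by $1$ for large $\ell$. Letting $\ell\to\infty$ gives
\[
\big|\E F(X_T+h,\Pi_{kT}/k)-\E F(X_T,\Pi_{kT}/k)\big|\le C(\lambda|h|^\alpha)^{1/(1+\alpha)}.
\]
Letting $k\to\infty$, we obtain the same bound for the total variation distance between the laws of $(X_T+h,T)$ and $(X_T,T)$. The test function $(y,s)\mapsto\I_{\{s\le1/\lambda\}}P_{1/\lambda-s}f(x+y)$ now shows that
\[
(1-e^{-1})\nn{\Delta_hP_{1/\lambda}f}\le C(\lambda|h|^\alpha)^{1/(1+\alpha)}\nn f.
\]
Take $f\in E_N$, $|h|=1/N$ and $\lambda=\eta N^\alpha$ with small $\eta$, and apply \eqref{jackson} and Lemma~\ref{halve}.
\end{proof}

\section{Examples}\label{ex}

In this section we prove Theorem~\ref{sharp}(i). The following lemma allows us to work in dimension one.

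\begin{lem}\label{lift}
Let $X$ be a real L\'evy process satisfying $(S_\alpha)$, and let $X'$ be an independent isotropic $\alpha$-stable process in $\R^{d-1}$. Then $(X,X')$ satisfies $(S_\alpha)$.
\end{lem}

\begin{proof}
The event $\{\frac1{10}\le\lambda T\le10\}$ has probability greater than $\frac9{10}$. The conditional law $\sigma$ of $X_T$ given this event thus satisfies $\|\sigma-\mu_\lambda\|\le\frac15$. By Theorem~\ref{char}(iv) there is $\kappa\in(0,1]$ with $\omega(\sigma,\kappa\lambda^{-1/\alpha})\le1$ for all $\lambda\ge1$. By scaling and the positivity of the stable density, the law of $(X_T,X_T')$ dominates $c\,\sigma\otimes\Unif([0,2\lambda^{-1/\alpha}]^{d-1})$. Now \eqref{minor} gives Theorem~\ref{char}(iii).
\end{proof}

Passing from $X$ to $(X,X')$ also preserves symmetry, the bound \eqref{upper} and lower bounds for $\int|\nabla p_t|\,dx$. \emph{For the rest of the paper we therefore assume $d=1$.}

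The next two examples use lacunary L\'evy measures in the manner of Orey, cf.\ \cite[Example 41.23]{sato}. In both, $Q=0$ and $\nu=\sum_{j\ge1}w_j\delta_{2^{-j}}$, and there are integers $0=j_0<i_1<j_1<i_2<\dots$ such that $w_j=0$ for $i_k<j<j_k$. All weights which are not specified otherwise are $w_j=2^{\alpha j}$. At $\xi_k:=2\pi2^{i_k}$ the jumps of size at least $2^{-i_k}$ do not contribute to $\re\psi$, so
\begin{equation}\label{resonance}
\re\psi(\xi_k)\le\xi_k^2\sum_{j\ge j_k}w_j4^{-j}.
\end{equation}

\begin{exa}\label{ex1}
Let $1<\alpha<\gamma\le2$. Given $j_{k-1}$, put $\eps_k=4^{-j_{k-1}}$ and choose $i_k$ large. Let $j_k$ be the largest integer with $2^{(\alpha-1)j_k}\le\eps_k2^{(\gamma-1)i_k}$; it exceeds $i_k$ if $i_k$ is large. Set $w_{i_k}=\eps_k2^{\gamma i_k}$. Then $\sum_jw_j4^{-j}<\infty$, and we let $X$ be the centred process with L\'evy measure $\nu$. The bound \eqref{upper} is trivial for $\gamma=2$ and follows from $w_j\le2^{\gamma j}$ for $\gamma<2$. The sum in \eqref{resonance} is at most $C2^{-(2-\alpha)j_k}+\sum_{l>k}\eps_l\le C2^{-(2-\alpha)j_k}$. Hence
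\[
\re\psi(\xi_k)\le C\eps_k^{-(2-\alpha)/(\alpha-1)}\,2^{\beta i_k}.
\]

To check $(S_\alpha)$, consider the increasing function
\[
\Psi(\theta):=\log\E e^{-\theta X_1}=\sum_jw_j\big(e^{-\theta2^{-j}}-1+\theta2^{-j}\big),\qquad\theta\geq 0.
\]
Note that $e^{-x}-1+x\ge x/e$ for $x\ge1$. If $i_k\le j<j_k$, the term with index $i_k$ gives $e\Psi(2^j)\ge\eps_k2^{(\gamma-1)i_k}2^j\ge2^{\alpha j}$. For all other $j$ the term with index $j$ gives the same bound. The solution $\theta_\lambda$ of $\Psi(\theta)=\lambda$ therefore satisfies $\theta_\lambda\le C\lambda^{1/\alpha}$ for $\lambda\ge1$. Since $X$ has no negative jumps, the Wiener--Hopf factorization shows that $-\inf_{s\le T}X_s$ is exponential with rate $\theta_\lambda$ and independent of $X_T-\inf_{s\le T}X_s$, see \cite[Theorem VI.5, Corollary VII.2]{bertoin}. Thus $\omega(\mu_\lambda,h)\le2\theta_\lambda|h|$, and Theorem~\ref{char}(iii) holds.
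\end{exa}

\begin{exa}\label{ex2}
Let $0<\alpha<\gamma<1$. Given $j_{k-1}$, choose $i_k\ge j_{k-1}/\alpha$ large, and put $j_k=\lfloor i_k(1-\alpha)/(1-\gamma)\rfloor$ and $w_{j_k}=2^{\gamma j_k}$. Let $X$ be the driftless subordinator with L\'evy measure $\nu$. From $w_j\le2^{\gamma j}$ we get \eqref{upper} and, by \eqref{resonance},
\[
\re\psi(\xi_k)\le C4^{i_k}2^{-(2-\gamma)j_k}\le C2^{\beta i_k}.
\]

We verify \eqref{rb}. Let $2^{j-1}<N\le2^j$ and $r=2^{-j}$. If $w_j\ne0$, then $X$ has the independent summand $r\Pi_{\lambda t}$ with $\lambda=2^{\alpha j}$, and \eqref{rb} follows from \eqref{summand} and Lemma~\ref{mineka}.

Now let $i_k<j<j_k$. Put $m=2^{j_k-j}$ and $\lambda=w_{j_k}/m=2^{j-(1-\gamma)j_k}\ge2^{\alpha j}$. Let $X'$ consist of the jumps of size at least $2^{-j_k}$, with generator $A'$ and resolvent law $\mu_\lambda'$. Its jumps of size $2^{-j_k}$ have rate $m\lambda$, and its other jumps have total rate at most $C2^{\alpha i_k}\le C\lambda$. So with probability at least $(m/(m+C))^m\ge c$, the first $m$ jumps of $X'$ have size $2^{-j_k}$ and occur before $T$. By the strong Markov property, $\mu_\lambda'\ge c\,\mu_\lambda'*\delta_r$, and Lemma~\ref{mineka} yields $\nn{A'f}\ge c\lambda\nn f$ on $E_N$. The norm of $A-A'$ on $E_N$ is at most
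\[
CN\sum_{l>j_k}w_l2^{-l}\le CN2^{-(1-\alpha)j_k}\le C2^{-(\gamma-\alpha)j_k}\lambda,
\]
which is negligible for large $N$. This proves \eqref{rb}, and hence $(S_\alpha)$.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
If $\alpha\le1\le\gamma$, take $X_t=t$. It has no density, and it satisfies $(S_\alpha)$ because $\omega(\mu_\lambda,h)\le2\lambda|h|$. If $\alpha=\gamma\ne1$, take a symmetric $\alpha$-stable process.

In the remaining cases we use Examples~\ref{ex1} and~\ref{ex2}. There $\re\psi(\xi_k)\le\Lambda_k2^{\beta i_k}$, where $\Lambda_k$ is known before $i_k$ is chosen. If $X_t$ has a density $p_t\in W^{1,1}(\R)$, then
\[
\|p_t'\|_{L^1}\ge\xi_k|\hat\pi_t(\xi_k)|\ge2^{i_k}\exp(-t\Lambda_k2^{\beta i_k}),\qquad k\ge1.
\]
If $\beta\le0$, choose $i_k\ge k\Lambda_k$; then the right-hand side is unbounded in $k$ for every $t$. If $\beta>0$, let $t_k=\Lambda_k^{-1}2^{-\beta i_k}$. Then $t_k^{1/\beta}\|p'_{t_k}\|_{L^1}\ge e^{-1}\Lambda_k^{-1/\beta}$. We choose $i_k$ so large that $t_k\le1/k$ and $k\vartheta(t_k)\le e^{-1}\Lambda_k^{-1/\beta}$.
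\end{proof}

\section{Optimality of the iterated logarithm}\label{clock}

Fix $\alpha\in(0,2)$ and let $\nu_0(dy)=|y|^{-1-\alpha}\,dy$. We will modify the jumps of the stable process on a sequence of ranges of scales. In each range we add a symmetric clock, whose number of ticks can be read from the position of the process, and every jump advances this clock by a random multiple of its size. At a fixed time the clock reveals the sizes of the jumps. At an exponential time the advance is hidden by the randomness of the time. The decoding step is a random hashing argument as in \cite{cw}.

We begin with a single range. In this section constants depend only on $\alpha$. Let
\[
C_1:=4\int_{|y|>1}\log(2\lceil|y|\rceil)\,\nu_0(dy),
\]
and for a large integer $n$ put
\[
B=\lceil e^{3C_1n}\rceil,\quad r=\exp(-B^{16}),\quad t=nr^\alpha,\quad\ell=t^{1/\alpha},\quad w=3Br,\quad\Sigma=\{r<|y|\le\ell\}.
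\]
For $y\in\Sigma$ let $m(y)=\lceil|y|/r\rceil$, so that $m(y)\le\lceil n^{1/\alpha}\rceil\le B$. A \emph{tick} is a uniform random element $\zeta$ of $\{\pm3^j:B<j\le B^{14}\}$. A \emph{label} is a uniform random element $a$ of $\{1,\dots,B\}$. All ticks and labels below are chosen independently. Let $Z$ be the compound Poisson process with the following two kinds of jumps.
\begin{itemize}
\item \emph{Free ticks} occur at rate $B^5r^{-\alpha}$ and have size $w\zeta$.
\item \emph{Marked jumps} with parameter $y\in\Sigma$ occur with intensity $\nu_0(dy)$ and have size
\[
y+w\big(\sgn(y)\,3^a+\zeta_1+\dots+\zeta_{B^3am(y)}\big).
\]
\end{itemize}
The L\'evy measure $\nu_Z$ of $Z$ is symmetric, and for large $n$
\begin{equation}\label{small}
\int y^2\,\nu_Z(dy)\le CB^5r^{-\alpha}\big(\ell+w(1+B^5)3^{B^{14}}\big)^2\le e^{B^{15}}r^{2-\alpha}\xrightarrow{n\to\infty}0.
\end{equation}

\begin{lem}\label{smooth}
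The generator $A_Z$ of $Z$ satisfies $\nn{A_Zf}\ge cN^\alpha\nn f$ for $f\in E_N$ and $r\le1/N\le\ell/3$.
\end{lem}

\begin{proof}
Let $\lambda=N^\alpha\le r^{-\alpha}$ and $D=(1/N,3/N]\subseteq\Sigma$. Regard $T$ as the first arrival of a third kind of event, which has rate $\lambda$. The successive events, together with their parameters, labels and ticks, form an i.i.d.\ sequence. Let $G$ be the number of free ticks before the first event of another kind. Then $G$ is independent of the rest of the sequence, and $\Pp(G=j)=(1-q)q^j$ with
\[
q=\frac{B^5r^{-\alpha}}{B^5r^{-\alpha}+\nu_0(\Sigma)+\lambda}\ge\frac1{1+CB^{-5}}.
\]
For $0\le k\le B^5$ and all $j$ it follows that
\begin{equation}\label{geom}
\Pp(G+k=j)\ge q^{B^5}\,\Pp(G+B^5=j)\ge c\,\Pp(G+B^5=j).
\end{equation}

With probability $\nu_0(D)/(\nu_0(D)+\lambda)\ge c$, a marked jump with parameter in $D$ occurs before $T$. Condition on this event, and single out the first such jump and the $G$ initial ticks. Then $Z_T$ is distributed as
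\[
y+w\big(3^a+\zeta_1+\dots+\zeta_{G+B^3am(y)}\big)+Z',
\]
where $Z'$ is the sum of the remaining jumps and $y,a,G,Z',\zeta_1,\zeta_2,\dots$ are independent. The law of $y$ is $\nu_0(\cdot\cap D)/\nu_0(D)\ge c\Unif(D)$. Apply \eqref{geom} for fixed $y$ and $a$. It shows that the law of $Z_T$ dominates $c\Unif(D)*\sigma$, where $\sigma$ is the law of $w(3^a+\zeta_1+\dots+\zeta_{G+B^5})+Z'$. Since $\omega(\Unif(D),1/N)=1$, the assertion follows from \eqref{minor} and Lemma~\ref{mineka}.
\end{proof}

\begin{lem}\label{rough}
For large $n$ there is a set $F\subseteq\R$, whose points are at mutual distance at least $Br$, such that $\Pp(\dist(Z_t,F)\le C\sqrt n\,r)\ge\frac12$.
\end{lem}

\begin{proof}
Let $y_1,\dots,y_k$ be the parameters of the marked jumps up to time $t$ and $a_1,\dots,a_k$ their labels. Put $s_i=\sgn y_i$ and $m_i=m(y_i)$. The number $\Pi$ of free ticks up to time $t$ is Poisson with mean $nB^5$. We have $Z_t=\sum_iy_i+wI$, where the integer $I$ is the sum of $\sum_is_i3^{a_i}$ and of $\Pi+B^3\sum_ia_im_i$ ticks.

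Call $m'\in\mathbb N^k$ \emph{admissible} if $\prod_i(2m_i')\le e^{C_1n}$. This forces $k\le2C_1n$. For each $k$ the number of admissible vectors is at most
\[
e^{2C_1n}\Big(\sum_{j\ge1}(2j)^{-2}\Big)^k\le e^{2C_1n}.
\]
Consider the following events.
\begin{itemize}
\item[(a)] The vector $(m_i)$ is admissible. As $\E\sum_i\log(2m_i)\le C_1n/4$, this has probability at least $3/4$.
\item[(b)] No admissible $m'\ne(m_i)$ satisfies $\sum_ia_im_i'=\sum_ia_im_i$. Given the $y_i$, each $m'$ does so with probability at most $1/B$. Hence (b) fails with probability at most $e^{-C_1n}$.
\item[(c)] $|\Pi-nB^5|<B^3/2$. By Chebyshev's inequality this fails with probability at most $4n/B$.
\item[(d)] The labels are distinct and the ticks have distinct moduli. On (a) and (c) there are at most $2C_1n$ labels and at most $B^6$ ticks. The probability that (a) and (c) hold but (d) fails is thus at most $(2C_1n)^2/B+B^{12}/(B^{14}-B)$.
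\end{itemize}
For large $n$, all four events hold with probability at least $5/8$.

On their intersection we can recover $\sum_is_im_i$ from $I$. Every integer has a unique ternary expansion with digits $-1,0,1$. By (d), the digits of $I$ in positions $j\le B$ give the set of pairs $(a_i,s_i)$, and the number of non-zero digits in positions $j>B$ is $\Pi+B^3\sum_ia_im_i$. By (c), this number determines $\sum_ia_im_i$. By (a) and (b), the latter sum determines the value $m_i$ attached to each label. Since $|\sum_is_im_i|\le2C_1n\lceil n^{1/\alpha}\rceil\le B$, there is a deterministic function $\Phi:\mathbb Z\to[-B,B]$ such that $\sum_is_im_i=\Phi(I)$ with probability at least $5/8$.

The points of $F=\{wj+r\Phi(j):j\in\mathbb Z\}$ are at mutual distance at least $w-2Br=Br$. Finally,
\[
Z_t-wI-r\sum_is_im_i=\sum_i(y_i-rs_im_i)
\]
is a compound Poisson sum of symmetric terms bounded by $r$. Its second moment is at most $t\nu_0(\Sigma)r^2\le Cnr^2$, and Chebyshev's inequality completes the proof.
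\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Carry out the construction for integers $n_1<n_2<\dots$, and denote the resulting objects by $r_k$, $t_k$, $\ell_k$, $\Sigma_k$, $Z^k$ and $\nu_k=\nu_{Z^k}$. By \eqref{small}, we can let $n_k$ grow so fast that for all $k\ge1$
\[
\ell_{k+1}\le\frac{r_k}3,\qquad\int y^2\,\nu_{k+1}(dy)\le2^{-k}r_k^{2-\alpha},\qquad\sum_{i=1}^k\nu_i(\R)\le\frac1{t_{k+1}}.
\]
Let $X$ be the symmetric pure-jump process with L\'evy measure
\[
\nu=\I_{\R\setminus\bigcup_k\Sigma_k}\,\nu_0+\sum_{k\ge1}\nu_k.
\]
For each $k$ we decompose $X=Z^k+X^-+X^+$ into independent symmetric processes. Here $X^-$ contains the $Z^i$ with $i>k$ and the unmodified jumps with $|y|\le r_k$, and $X^+$ contains the rest. Their L\'evy measures satisfy
\begin{equation}\label{pm}
\int y^2\,\nu^-(dy)\le Cr_k^{2-\alpha},\qquad\nu^+(\R)\le C\ell_k^{-\alpha}=C/t_k.
\end{equation}

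\emph{The Schauder estimate.} We check \eqref{rb}. Put $v=1/N$ and let $K\ge3$. If $Kr_k\le v\le\ell_k/K$ for some $k$, then Lemma~\ref{smooth}, \eqref{pm} and Bernstein's inequality give
\[
\nn{Af}\ge\big(cN^\alpha-CN^2r_k^{2-\alpha}-C\ell_k^{-\alpha}\big)\nn f\ge\big(c-CK^{\alpha-2}-CK^{-\alpha}\big)N^\alpha\nn f
\]
for $f\in E_N$. Fix $K$ so large that the last bracket is positive.

Every other small $v$ satisfies $\ell_{k+1}/K<v<Kr_k$ for some $k$. The point $v'$ of $[\ell_{k+1},r_k/3]$ nearest to $v$ then satisfies $v/(3K)\le v'\le Kv$. On $D=(v',3v']$ we have $\nu\ge\nu_0$. So $X$ has an independent compound Poisson summand with L\'evy measure $\I_D\nu_0$, and the law of this summand at time $1/\lambda:=(v')^\alpha$ dominates $c\Unif(D)$. By \eqref{minor} and \eqref{summand}, $\omega(\mu_\lambda,\min\{v,v'\})\le2-c$. Lemma~\ref{mineka} gives \eqref{rb} in this case too. Hence $(S_\alpha)$ holds, and $X_t$ has a smooth density by Theorem~\ref{conv}(ii).

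\emph{The gradient.} Let $k$ be large and drop it from the notation. By \eqref{pm}, $\Pp(X_t^+=0)\ge c$ and $\E(X_t^-)^2\le Cnr^2$. Together with Lemma~\ref{rough}, this shows that for $\rho=C\sqrt n\,r$ the set $F_\rho=\{x:\dist(x,F)\le\rho\}$ satisfies $\pi_t(F_\rho)\ge c_1$, where $c_1>0$ does not depend on $k$. Let $J=\lceil2/c_1\rceil$. Since $(3J+2)\rho<Br$ for large $k$, the sets $F_\rho+3j\rho$, $j=1,\dots,J$, are disjoint. One of them has $\pi_t$-measure at most $c_1/2$, and for this $j$
\[
c_1/2\le\omega(\pi_t,3j\rho)\le3J\rho\,\|p_t'\|_{L^1}.
\]
As $r=(t/n)^{1/\alpha}$ and $\log\log(1/t)\le\log(2B^{16})\le Cn$, we conclude that
\[
\|p_t'\|_{L^1}\ge\frac c{\sqrt n\,r}=c\,t^{-1/\alpha}n^{\frac1\alpha-\frac12}\ge c\,t^{-1/\alpha}\Big(\log\log\frac1t\Big)^{\frac1\alpha-\frac12}
\]
along the sequence $t=t_k\to0$.
\end{proof}

\end{document}
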